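# A spanning-tree formula for the minus Heegaard Floer homology of every graph manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanselman gave an algorithm for $\widehat{HF}$ of graph manifolds. Zemke computed $HF^-$ for plumbings of spheres along trees, and asked for an extension to general plumbings. We give a closed formula for the minus Heegaard Floer complex of every closed oriented graph manifold. It is a lattice-type complex whose higher differentials are sums over spanning trees of subgraphs of the plumbing graph.

## 1. Introduction

We work over $\mathbb F=\mathbb Z/2$. Write $\mathbf{CF}^-(Y)$ for the Heegaard Floer complex over $\mathbb F[[U]]$, summed over Spin$^c$ structures. It determines $\widehat{HF}(Y)$ and $HF^+(Y)$.

### Previous results

* Hanselman [H] computed the bordered trimodule of $S^1\times(\text{pair of pants})$ and a self-gluing bimodule. These give an algorithm for $\widehat{HF}$ of every graph manifold. Immersed curves [HRW] later simplified gluing along separating tori, again for $\widehat{HF}$.
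* Building on [OS1, Ném, OSS], Zemke [Z2] proved that lattice homology computes $\mathbf{HF}^-$ for every plumbing of spheres along a *tree*. This was extended to plumbed links, still for trees, in [BLZ].
* Outside trees, formulas were known for special families, such as $\Sigma_g\times S^1$ [JM]. There is also a grid diagram algorithm for all 3-manifolds [MOT], but it does not give a formula in terms of a plumbing graph.

Zemke's gluing theorems do not cover self-gluing [Z1, §1.3]. In [Z2, §1.3] he asks for an extension of lattice homology that computes $\mathbf{HF}^-$ for general plumbings, "including self-plumbings and higher genus surfaces".

### The new result

A *plumbing graph* $\Gamma$ will be a connected graph with vertex set $V$, edges numbered $1,\dots,k$ with $k\ge1$, vertex weights $m_x\in\mathbb Z$, and edge signs $\nu_e=\pm1$. Cycles and multiple edges are allowed, but loops are not. Let $Y_\Gamma$ be the boundary of the corresponding plumbing of disk bundles over spheres.

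Every closed oriented graph manifold has this form, by Neumann's calculus [Neu]. In particular, a loop is removed by a blow-up. A handle of the base surface at $x$ is replaced by a new vertex of weight $0$, joined to $x$ by two edges of opposite signs.

Take a Hopf link of linking number $\nu_e$ for each edge $e$, and label its components by the ends of $e$. Form the connected sum of all components with the same label. A sum performed within a connected manifold adds an $S^1\times S^2$ summand. We obtain a link
$$L_\Gamma\subset \#^{b_1(\Gamma)}S^1\times S^2$$
whose components bound disks. Surgery on it with framings $m_x$ gives $Y_\Gamma$ [GS, §6.1].

Section 2 defines an explicit finite object $C(\Gamma)$, with at most $2^{|V|}4^k$ generators, and its total complex $\operatorname{Tot}C(\Gamma)$.

**Theorem A.** *For every plumbing graph $\Gamma$, $C(\Gamma)$ is homotopy equivalent to Zemke's link surgery module of the framed link $L_\Gamma$. Consequently*
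$$\mathbf{CF}^-(Y_\Gamma)\simeq\operatorname{Tot}C(\Gamma)\qquad\text{over }\mathbb F[[U]].$$

No assumption is made on the cycles of $\Gamma$ or on its intersection form. Thus Theorem A covers Hanselman's class of manifolds, for the invariant that Zemke computed for trees.

For a tree, the first page of the cube filtration spectral sequence is the usual lattice complex, by [OSS, Proposition 4.4]. So the formula extends lattice homology, and together with the two local moves above it answers Zemke's question. For a path with three vertices, the exterior of $L_\Gamma$ is $S^1\times(\text{pair of pants})$, and $C(\Gamma)$ is a minus counterpart of Hanselman's trimodule.

Like the lattice complex, $\operatorname{Tot}C(\Gamma)$ is infinitely generated. It nevertheless gives finite computations.

**Corollary B.** *For each $N\geq1$, the dimension of $H_*(\mathbf{CF}^-(Y_\Gamma)/U^N)$ can be obtained from $C(\Gamma)$ by finite linear algebra. The case $N=1$ gives $\widehat{HF}(Y_\Gamma)$.*

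We make no claim about running time or integer coefficients.

### Method

We put a generic rank one local system on the $\alpha$ curves. This deforms the surgery complex to a curved complex, that is, a matrix factorization. After this deformation, the relevant endomorphism complexes have no homology in positive degrees. All higher polygon counts are then determined, up to equivalence, by bigons and triangles. No self-gluing theorem is needed.

The curvature comes from the boundary degenerations of [OS3], and the first derivative of the deformation is the relative homology action of [Z4]. We compute the bigons and triangles by adapting the connected sum triangle map of [OS2]. For other algebraic determinations of link complexes and surgery modules, see [BLZ, CZZ1, CZZ2].

## 2. The formula

### 2.1 Cubes

For $S\subseteq V$ put
$$R_S=\mathbb F[W_x,Z_x: x\notin S]\otimes\mathbb F[U_x,T_x^{\pm1}:x\in S].$$
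For $x\notin S$ write $U_x=W_xZ_x$, and define two ring maps $R_S\to R_{S\cup x}$, fixing the other variables:
$$\sigma_x:\ W_x\mapsto U_xT_x^{-1},\ Z_x\mapsto T_x,\qquad\quad \tau_x:\ W_x\mapsto T_x^{-1},\ Z_x\mapsto U_xT_x.$$
A *step* from $S$ is a function $o:I\to\{\sigma,\tau\}$ on a nonempty set $I\subseteq V\setminus S$. Its *length* is $|I|$. It determines a ring map $R_S\to R_{S\cup I}$, and $o^*$ denotes base change along this map.

A *cube* $X$ consists of finitely generated free $R_S$-modules $X_S$, endomorphisms $d$ of each $X_S$, and linear maps $D_o:o^*X_S\to X_{S\cup I}$ for all steps. We require $d^2=0$ and
$$[d,D_o]=\sum_{o=o'\sqcup o''}D_{o''}D_{o'}.\tag{1}$$
The sum is over ordered splittings into two steps. Morphisms of cubes have components $F_S$ and $F_o$ of the same form, and are composed in the same way. A cube is exactly a finitely generated type $D$ module over a tensor power of Zemke's surgery algebra [Z1, Z3].

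The complex $\operatorname{Tot}X$ consists of all formal, possibly infinite, sums of monomials times generators of the $X_S$. Its differential is $D=d+\sum D_o$, with each $D_o$ viewed as a semilinear map on $X_S$. The variable $U$ acts as any one $U_x$.

### 2.2 Edge data

Orient the edges arbitrarily. Let $e$ have tail $u$, head $v$ and sign $\nu$. Put
$$M=\begin{pmatrix}Z_u&W_v\\ Z_v&W_u\end{pmatrix}\ \text{ if }\nu=1,\qquad M=\begin{pmatrix}Z_u&Z_v\\ W_v&W_u\end{pmatrix}\ \text{ if }\nu=-1.$$
Define two complexes:
$$H_e=\langle a_1,a_2,c_1,c_2\rangle,\qquad dc_i=M_{i1}a_1+M_{i2}a_2,\quad da_j=0,$$
$$K_e=\langle\mathbf 1,\theta\rangle,\qquad d\theta=(U_u+U_v)\mathbf 1,\quad d\mathbf 1=0.$$
Thus $H_e$ is the link Floer complex of the Hopf link with linking number $\nu$.

Write $\bar i=3-i$. Define $\rho_i,\eta_j:H_e\to K_e$ and $\Phi_e:K_e\to K_e$ by
$$\rho_i(a_j)=M_{i\bar j}\mathbf 1\ \ (j=1,2),\qquad \rho_i(c_{\bar i})=\theta,\qquad \eta_j(a_j)=\theta,\qquad \Phi_e(\theta)=\mathbf 1.$$
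Each map is zero on the unlisted generators. Finally set
$$s_1=1,\qquad s_2=T_u^{-1}T_v^{\nu},\qquad \phi_e=\Phi_e+\sum_{j>e}|j\cap e|\,\Phi_j,$$
where $|j\cap e|$ is the number of ends shared by the edges $j$ and $e$.

Applying $\sigma$ or $\tau$ at an end $x$ of $e$ makes one entry of $M$ invertible, namely $Z_x$ or $W_x$ respectively. Call this entry the *pivot* of $x$.

### 2.3 The cube $C(\Gamma)$

Over $R_S$, set
$$C_S=\bigotimes_{e\cap S=\emptyset}H_e\ \otimes\bigotimes_{e\cap S\ne\emptyset}K_e.$$
Fix a step $o:I\to\{\sigma,\tau\}$ from $S$. Assign maps to each edge $e$ as follows.

1. If $e$ has no end in $I$, put $g_e=\mathrm{id}$.
2. Suppose $e$ has exactly one end in $I$, with pivot in row $i$. Put $g_e=\rho_i$ if the other end is not in $S$, and $g_e=s_i$ if it is.
3. Suppose the tail $u$ and head $v$ both lie in $I$, with pivots in rows $i$ and $i'$. Put $g_e^+=s_{i'}\rho_i$, $\ g_e^-=s_i\rho_{i'}$, and
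$$h_e=\begin{cases}0&\text{if } i=i',\\ T_u^{-1}\eta_1&\text{if both pivots are in column 1},\\ T_v^{\nu}\eta_2+T_u^{-1}T_v^{\nu}\phi_e\rho_1&\text{if both pivots are in column 2}.\end{cases}$$

In case 3, $g_e^+$ is the result of treating the tail first and $g_e^-$ of treating the head first.

Let $\Gamma[I]$ be the subgraph induced on $I$. A spanning tree $\mathsf T$ of $\Gamma[I]$ determines a function $y:I\to\mathbb R$, up to a constant, by
$$y(\text{head of }e)-y(\text{tail of }e)=2^e\qquad(e\in\mathsf T).\tag{2}$$
No other edge of $\Gamma[I]$ satisfies (2), because a nonempty signed sum of distinct powers of $2$ is nonzero. For such an edge put $g_e=g_e^+$ if the left side of (2) exceeds $2^e$, and $g_e=g_e^-$ otherwise. Define
$$\boxed{\,D_o=\Big(\prod_{o(x)=\tau}T_x^{\,m_x+\deg x}\Big)\sum_{\mathsf T\text{ spanning tree of }\Gamma[I]}\ \bigotimes_{e\in\mathsf T}h_e\otimes\bigotimes_{e\notin\mathsf T}g_e.\,}\tag{3}$$
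Each product is expanded multilinearly, and all operators $\Phi_j$ are applied last, on the $j$th tensor factor. This makes sense because every such edge $j$ meets $I$. A single vertex has one spanning tree, the empty one. If $\Gamma[I]$ is disconnected, then $D_o=0$.

## 3. Deforming the formula

Let $\Bbbk=\mathbb F[[\varepsilon_1,\dots,\varepsilon_k]]$ and $t_e=1+\varepsilon_e$. In Sections 3–6 we extend coefficients to $\Bbbk$. A *curved complex* has $d^2=\omega\cdot\mathrm{id}$ for a scalar $\omega$. Maps between curved complexes of equal curvature form an ordinary complex, and curvatures add under tensor product. A *curved cube* satisfies $d^2=\omega$ and (1).

Let $\langle x,j\rangle$ be $1$, $-1$ or $0$ according as $x$ is the tail of $j$, its head, or neither. For $0\le i\le k$ put
$$q_{x,i}=\prod_{j>i}t_j^{\langle x,j\rangle},\qquad \omega_i=\sum_xq_{x,i}U_x.$$
For an edge $e$ from $u$ to $v$, put $p_e=q_{u,e}$, $\ r_e=q_{v,e-1}$ and $f_e=p_eU_u+r_eU_v$. Then
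$$\omega_{e-1}+\omega_e=\varepsilon_ef_e.\tag{4}$$

Deform the edge data in four ways.

* Multiply $M_{21}$ by $r_e$ and $M_{22}$ by $p_e$, so that $\det M=f_e$.
* Set $da_j=\varepsilon_e\sum_iM_{\bar i\bar j}c_i$, $\ d\theta=f_e\mathbf 1$ and $d\mathbf 1=\varepsilon_e\theta$.
* Set $s_2=r_eT_u^{-1}T_v^{\nu}$.
* Write $p_e+r_e=\sum_j b_j\varepsilon_j$ with $b_j\in\Bbbk$, using only edges $j\ge e$ that meet $e$. Set $\phi_e=\sum_jb_j\Phi_j$.

All other formulas are unchanged. Both $H_e$ and $K_e$ now have curvature $\varepsilon_ef_e$. The linear part of $p_e+r_e$ is $\varepsilon_e+\sum_{j>e}|j\cap e|\varepsilon_j$, so setting all $t_e=1$ recovers Section 2. Call the deformed object $C^t$.

**Lemma 1.** *The map $\rho_i$ is a chain map. It is a homotopy equivalence if row $i$ contains an invertible entry. Moreover $[d,h_e]=g_e^++g_e^-$.*

*Proof.* We compute
$$\rho_i(dc_i)=0,\qquad \rho_i(dc_{\bar i})=f_e\mathbf 1,\qquad \rho_i(da_j)=\varepsilon_eM_{i\bar j}\theta.$$
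So $\rho_i$ is a chain map. If row $i$ has an invertible entry, then $\rho_i$ is a split surjection of modules. Its kernel is freely spanned by $c_i$ and $dc_i$, and is contractible.

Evaluating on generators gives
$$[d,\eta_j]=M_{2j}\rho_1+M_{1j}\rho_2,\qquad [d,\Phi_j]=\varepsilon_j,\qquad [d,\phi_e]=p_e+r_e.$$
If the pivots share a row, then $g_e^+=g_e^-$. Otherwise $g_e^++g_e^-=s_2\rho_1+\rho_2$.

When both pivots are in column 1, $M_{11}=T_u$ and $M_{21}=r_eT_v^\nu$, which gives the identity. When both are in column 2, $M_{12}=T_v^{-\nu}$ and $M_{22}=p_eT_u^{-1}$. Then
$$[d,h_e]=\rho_2+\big(p_e+(p_e+r_e)\big)T_u^{-1}T_v^\nu\rho_1=\rho_2+s_2\rho_1.\qquad\square$$

**Proposition 2.** *$C^t$ is a curved cube with curvature $\omega_0+\omega_k$. In particular, $C(\Gamma)$ is a cube.*

*Proof.* The curvature follows from (4). The monomial prefactor in (3) is multiplicative under splitting of steps, so we may omit it when checking (1).

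By Lemma 1 and the Leibniz rule, $[d,D_o]$ is a sum over pairs $(\mathsf T,e)$ with $e\in\mathsf T$, in which $h_e$ is replaced by $g_e^++g_e^-$. Group these terms by the forest $\mathsf F=\mathsf T\setminus e$. Its two components have vertex sets $I'$ and $I''$.

The functions $y$ satisfying (2) on $\mathsf F$ form a line modulo constants. For generic $y$ on this line, let $P(y)$ be the product with $h_e$ on $\mathsf F$ and the other factors chosen as in Section 2.3. It changes only when an edge $e$ between $I'$ and $I''$ satisfies (2). Each such edge does so exactly once, and distinct edges do so at distinct points. The jump of $P$ there is the term $(\mathsf F\cup e,e)$.

The terms belonging to $\mathsf F$ therefore sum to $P(+\infty)+P(-\infty)$. When $I''$ is far above $I'$, every edge between them is treated at its $I'$ end first. So this value of $P$ is the $\mathsf F$-term of $D_{o|I''}D_{o|I'}$. Here any $\Phi_j$ from the first map can be moved past the second map, which acts on $K_j$ only by scalars and $\Phi_j$. The other end of the line gives the opposite order. Summing over $\mathsf F$ proves (1). $\square$

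## 4. Rigidity

### 4.1 Gradings and minimal models

Grade the rings by an integer $\delta$ and by Alexander gradings $A=(A_x)_{x\in V}$:

| | $W_x$ | $Z_x$ | $U_x$ | $T_x$ |
|---|---|---|---|---|
| $\delta$ | $-1$ | $-1$ | $-2$ | $0$ |
| $A_x$ | $-1$ | $1$ | $0$ | $1$ |

All other degrees, including those of $\Bbbk$, are zero. Complexes are relatively graded, with $d$ of degree $(\delta,A)=(-1,0)$. Base change along $\sigma_x$ replaces $\delta$ by $\delta+A_x$. Base change along $\tau_x$ replaces it by $\delta-A_x$. Both preserve $A$.

For $x\in S$, setting $T_x=1$ and forgetting $A_x$ loses no information about a homogeneous map or homotopy except its $A_x$-degree. After all $T_x$ are set to $1$, the ring is graded local. Its maximal homogeneous ideal $\mathfrak m$ is generated by the $\varepsilon_e$ and the remaining variables.

Gaussian elimination and Nakayama's lemma apply to finitely generated free curved complexes just as to ordinary ones. They give three facts.

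* Every such complex is the sum of a contractible complex and a *minimal* one, meaning that $d\equiv0\bmod\mathfrak m$.
* A homogeneous chain map is a homotopy equivalence if and only if it is a quasi-isomorphism modulo $\mathfrak m$.
* A homogeneous homotopy equivalence between minimal complexes is an isomorphism.

Call a graded curved cube *regular* if it has the following two properties.

1. Every $D_o$ of length one is a homogeneous homotopy equivalence.
2. Every $D_o$ of length $l$ is homogeneous. Its degree exceeds by $(l-1,0)$ that of any composite of the corresponding $l$ length one maps.

The *framing* at $x$ is the $A_x$-degree of $D_{\tau_x}$ minus that of $D_{\sigma_x}$, for the steps from $\emptyset$.

Grade $C^t$ by putting all four generators of $H_e$ in $\delta$-degree $0$, and $\mathbf 1,\theta$ in degrees $0,-1$. The differentials determine the relative Alexander gradings. Lemma 1 shows that $C^t$ is regular, since each $h_e$ has degree one more than $g_e^\pm$ and a spanning tree has $l-1$ edges.

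We have $\deg_A\rho_2-\deg_A\rho_1=A(M_{21})-A(M_{11})$. Reading off the pivots, each edge at $x$ contributes $-1$ to the framing. With the prefactor in (3), the framing of $C^t$ at $x$ is $m_x$.

### 4.2 Two lemmas

Let $J_S\subseteq C_S^t$ be the submodule in which every $K_e$ factor is $\mathbf 1$. It is generated by the elements of maximal $\delta$-degree. Let $\mathfrak a_S=(\varepsilon_e:e\cap S\neq\emptyset)$.

**Lemma 3.** *Set all $T_x=1$.*

(a) *The complex $\operatorname{End}(C_S^t)$ has no homology in positive $\delta$-degree.*

(b) *A degree zero chain endomorphism whose restriction to $J_S$ vanishes modulo $\mathfrak a_S$ is null-homotopic.*

*Proof.* Let $\theta_e$ be the operator $\mathbf 1\mapsto\theta$, $\theta\mapsto0$ on $K_e$. Then $\operatorname{End}(K_e)$ has basis $\mathrm{id},\theta_e,\Phi_e,\theta_e\Phi_e$, and
$$[d,\theta_e]=f_e,\qquad [d,\Phi_e]=\varepsilon_e.$$
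So, as a complex, it is the Koszul complex on $(f_e,\varepsilon_e)$.

The $\varepsilon_e$ form a regular sequence in $\Bbbk$. Hence setting $\Phi_e=\varepsilon_e=0$ for all $e$ meeting $S$ gives a quasi-isomorphism
$$\operatorname{End}(C^t_S)\longrightarrow\Big(\bigotimes_{e\cap S=\emptyset}\operatorname{End}(H_e)\otimes\bigotimes_{e\cap S\ne\emptyset}\langle\mathrm{id},\theta_e\rangle\Big)\Big/\mathfrak a_S.$$
The target lies in degrees $\delta\le0$, because the generators of $H_e$ all have the same degree. This proves (a). In degree zero the map is restriction to $J_S$ modulo $\mathfrak a_S$, which proves (b). $\square$

This is where the deformation is needed: at $t=1$, the operator $\Phi_e$ is a cycle of degree $1$.

**Lemma 4.** *Let $X$ be a regular cube of curvature $\omega_0+\omega_k$. Let $C$ be a regular cube whose complexes $C_S$ are those of $C^t$. Suppose there are homogeneous homotopy equivalences $F_\emptyset:C_\emptyset\to X_\emptyset$ and $F_x:C_{\{x\}}\to X_{\{x\}}$ with*
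$$F_xD_o\simeq D_oF_\emptyset\qquad\text{for all }x\in V\text{ and }o\in\{\sigma_x,\tau_x\}.$$
*Then $C$ and $X$ are homotopy equivalent cubes.*

*Proof.* By (1), length one maps commute up to homotopy. So each $o:S\to\{\sigma,\tau\}$ determines homotopy classes of equivalences
$$c_o:o^*C_\emptyset\to C_S,\qquad \xi_o:o^*X_\emptyset\to X_S.$$
The class $\xi_oF_\emptyset c_o^{-1}$ does not depend on $o$. Indeed, to change $o$ at $x$, perform the step at $x$ first and use the hypothesis. Choose a homogeneous representative $F_S$. The maps $F_S$ commute with all length one maps up to homogeneous homotopies. Take these homotopies as the length one components of a morphism $F$.

Suppose the components of each length $l'<l$ have been constructed, where $l\ge2$, with degree $(l',0)$ above that of the corresponding equivalence. For a step $o$ of length $l$ we must solve
$$[d,F_o]=D_oF_S+F_{S\cup I}D_o+\sum_{o=o'\sqcup o''}(D_{o''}F_{o'}+F_{o''}D_{o'}).$$
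By (1) and induction, the right side is a cycle. By regularity it is homogeneous, of degree $(l-1,0)$ above an equivalence $o^*C_S\to X_{S\cup I}$. Its homology class therefore lies in a group that vanishes by Lemma 3(a). This constructs $F$.

Each complex in the cone of $F$ has a contraction. Let $h$ be their sum. Then $[D,h]=1+n$, where $n$ has only components of positive length and so is nilpotent. Thus $h(1+n)^{-1}$ contracts the cone. $\square$

## 5. The Floer cube

### 5.1 The surgery formula

A Heegaard link diagram is *meridional* if, for each component $x$, its basepoints $w_x,z_x$ are joined by a *short arc* that misses $\boldsymbol\alpha$ and crosses $\boldsymbol\beta$ once, on a curve $\mu_x$. For $S\subseteq V$, form $\boldsymbol\beta_S$ by replacing each $\mu_x$, $x\in S$, with a parallel curve that misses the short arcs.

We use Zemke's extension [Z3] of the Manolescu–Ozsváth link surgery formula [MO]. See also [CZZ1, §4] for the gradings.

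**Surgery formula.** *An admissible meridional diagram for a framed link with null-homologous components defines a cube $\mathcal X$, the link surgery module, with the following properties.*

1. *$\mathcal X_S$ is generated by $\mathbb T_\alpha\cap\mathbb T_{\beta_S}$. The complex $\mathcal X_\emptyset$ is the link Floer complex, with $W_x$ and $Z_x$ counting $w_x$ and $z_x$. The maps $D_o$ count rigid polygons with one $\alpha$ side and fixed inputs at the other corners between $\beta$ sides.*
2. *At $T=1$, the map $D_{\sigma_x}$ is the usual triangle equivalence defined by the top-degree cycle when $z_x$ is forgotten. The map $D_{\tau_x}$ is the one defined when $w_x$ is forgotten.*
3. *The cube splits over Spin$^c$ structures of the ambient manifold. In a torsion structure, each counted class of polygons obeys the degree rules of a regular cube, with the given framings.*
4. *$\operatorname{Tot}\mathcal X$ is homotopy equivalent over $\mathbb F[[U]]$ to $\mathbf{CF}^-$ of the surgered manifold.*

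### 5.2 A diagram for $L_\Gamma$

For each edge $e$, take a sphere $P_e$ with two circles $\alpha_e,\beta_e$ cutting it into four bigons and two squares. Put $w$ and $z$ basepoints for the tail in two opposite bigons, and those for the head in the other two. This is the standard Hopf link diagram. Choose the labels so that the linking number is $\nu_e$.

At each vertex $x$, order the incident edges cyclically. Join the $z$ point for $x$ in each sphere to the $w$ point for $x$ in the next sphere by a tube, deleting these basepoints. Call one tube at each vertex *special* and the others *ordinary*. Let $\mu_x$ be the meridian of the special tube. Put new basepoints $w_x,z_x$ on its two sides, matching the deleted ones.

The resulting surface $\Sigma$ has genus $k+1$. Let $\alpha_x$ be a circle running once through each tube at $x$, missing the curves $\alpha_e$ and the short arcs, and meeting $\mu_x$ once. Set
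$$\boldsymbol\alpha=\{\alpha_e\}\cup\{\alpha_x\},\qquad \boldsymbol\beta=\{\beta_e\}\cup\{\mu_x\}.$$
Cancelling each pair $(\alpha_x,\mu_x)$ leaves the usual connected sum diagram for $L_\Gamma$. So this is a meridional diagram for $L_\Gamma$.

We also use the intermediate attaching sets
$$\boldsymbol\gamma_i=\{\beta_e:e\le i\}\cup\{\alpha_e:e>i\}\cup\{\mu_x\},\qquad 0\le i\le k.$$
Thus $\boldsymbol\gamma_k=\boldsymbol\beta$.

As usual, repeated curves are replaced by small Hamiltonian translates. Curves are wound when admissibility requires it, by isotopies missing the short arcs. These isotopies induce equivalences compatible with triangle products, and we suppress them.

Every pair of attaching sets below represents a connected sum of copies of $S^1\times S^2$, and we keep its torsion Spin$^c$ structure. The $\boldsymbol\gamma_i$ all bound the same handlebody. Hence the periodic domains of our multi-diagrams are sums of doubly periodic ones, and triangle products are homogeneous and preserve the torsion structures.

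### 5.3 Local systems

Orient $\alpha_e$ as the boundary of the side containing the tubes of its tail. Give it, and each of its translates, weight $t_e$. Give every other curve weight $1$. Mark a generic point on each curve. The *holonomy* of a domain is the product of the weights, raised to the multiplicities of its boundary at the marked points. Count every polygon with its holonomy as an additional factor.

The usual Floer relations are proved by counting ends of moduli spaces one homotopy class at a time, and holonomy is multiplicative under splicing. So those relations persist, except that the boundary degenerations in $d^2$ need no longer cancel.

Since $|V|\ge2$, each component of the complement of an attaching set contributes one boundary degeneration modulo $2$ [OS3, Theorem 5.5]. The component of $\Sigma\setminus\boldsymbol\gamma_i$ containing $w_x,z_x$ has holonomy $q_{x,i}$. So $\boldsymbol\gamma_i$ contributes $\omega_i$ to $d^2$, and likewise $\boldsymbol\alpha$ contributes $\omega_0$. It follows that:

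* $CF(\boldsymbol\gamma_{e-1},\boldsymbol\gamma_e)$ has curvature $\varepsilon_ef_e$, and $CF(\boldsymbol\alpha,\boldsymbol\gamma_0)$ has curvature zero.
* Triangle products, written $a\cdot b$, are chain maps and are associative up to homotopy.
* The torsion summand of $\mathcal X$ deforms to a curved cube $X$ of curvature $\omega_0+\omega_k$. Polygons with only $\beta$ sides are unaffected.

The length one maps of $X$ are equivalences, since they are the usual equivalences modulo $\mathfrak m$. So $X$ is regular, with framings $m_x$.

## 6. Proof of Theorem A

### 6.1 The link complex

Write $R=\Bbbk\otimes R_\emptyset$.

**Lemma 5.** *There are homogeneous chain maps*
$$\iota_0:R\to CF(\boldsymbol\alpha,\boldsymbol\gamma_0),\qquad \iota_e:H_e\to CF(\boldsymbol\gamma_{e-1},\boldsymbol\gamma_e),$$
*each an isomorphism onto the submodule generated in maximal $\delta$-degree. The targets are minimal.*

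*Proof.* The pair $(\boldsymbol\gamma_{e-1},\boldsymbol\gamma_e)$ represents the split union of a Hopf link and $|V|-2$ unknots in $\#^{k+1}S^1\times S^2$. By the standard formulas for split unknots and $S^1\times S^2$ summands [OS3], its complex at $t=1$ is homotopy equivalent to
$$H_e\otimes E_1\otimes\dots\otimes E_{k+|V|-1}.\tag{5}$$
Each $E_i$ has two generators, of equal Alexander degree and of $\delta$-degrees $0$ and $-1$. Its differential is zero, or sends the lower generator to a sum of two $U$ variables times the upper one.

A generator of our diagram consists of a point of $\alpha_e\cap\beta_e$ and a choice of upper or lower point on each of $k+|V|-1$ pairs of translates. So our complex has the same rank as the minimal complex (5). It is therefore minimal, and isomorphic to (5) at $t=1$. Its four generators of maximal degree are those using only upper points.

We show that these four span a subcomplex over $\Bbbk$. By the gradings, an arrow from one of them to any of the remaining generators misses all basepoints, keeps the point of $\alpha_e\cap\beta_e$, and lowers one other point. The only regions without basepoints are the thin regions between translates and the two squares of $P_e$. A domain with no corner on $\alpha_e\cap\beta_e$ has opposite multiplicities on the two squares, so a nonnegative one misses them. What remains is two thin bigons. They have equal holonomy and cancel.

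On this subcomplex, the gradings force each arrow to be a scalar times the variable that occurs in $H_e$. Let $M'$ be the matrix of arrows from the $c_i$ to the $a_j$, and $M''$ the matrix of reverse arrows. The scalars in $M'$ are units, by (5). The curvature gives $M'M''=\varepsilon_ef_e\cdot\mathrm{id}$.

Thus $\det M'$ divides $\varepsilon_e^2f_e^2$. It is a combination of $U_u$ and $U_v$ with unit coefficients, so unique factorization makes it a unit times $f_e$. Rescale the generators so that three entries of $M'$ agree with those of $M$. The determinant then forces the fourth entry, and the curvature forces $M''$. So the subcomplex is $H_e$.

The pair $(\boldsymbol\alpha,\boldsymbol\gamma_0)$ represents an unlink, and its $2^k$ generators equal the minimal number $2^{|V|-1+b_1(\Gamma)}$. The same thin-bigon argument shows that its unique generator of maximal degree is a cycle. $\square$

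Using iterated triangle products, define the homogeneous chain map
$$\Pi=\iota_0\cdot\iota_1\cdots\iota_k:\ C^t_\emptyset=\bigotimes_eH_e\longrightarrow CF(\boldsymbol\alpha,\boldsymbol\beta).$$

**Lemma 6.** *$\Pi$ is an isomorphism, and the link Floer complex of $L_\Gamma$ is supported in the torsion Spin$^c$ structure.*

*Proof.* The curve $\mu_x$ meets only $\alpha_x$, and only once. So the generators of $(\boldsymbol\alpha,\boldsymbol\beta)$, in all Spin$^c$ structures together, are the $4^k$ tuples $y=(y_e)$ with $y_e\in\alpha_e\cap\beta_e$. The same tuples index the generators of the source. It suffices to show that $\Pi$ is invertible modulo $\mathfrak m$.

Consider a nonnegative domain without basepoints that contributes $y'$ to $\Pi(y)$. Next to $w_x$, the same region lies on both sides of $\alpha_x$. So the boundary of the domain can run along $\alpha_x$ only among the translates of $\mu_x$. In particular, the domain has a single multiplicity on each ordinary tube.

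On $P_e$ it restricts to a domain for the Hopf diagram and its translates. Its multiplicities at the two holes belonging to an end $x$ therefore differ by $A_x(y_e)-A_x(y'_e)$. Start at each special tube, where the multiplicity is zero, and add these differences. The total multiplicity in the ordinary tubes is then $\ell(y)-\ell(y')$, where $\ell$ is a fixed linear combination of the gradings $A_x(y_e)$.

Hence $\Pi$ modulo $\mathfrak m$ is triangular with respect to $\ell$, and its diagonal blocks count curves avoiding the ordinary tubes. Such curves split into curves in the separate four-punctured spheres and the unique small triangles in the special tubes. On each sphere we get the product with upper generators for small translates, which is the usual isotopy isomorphism for the Hopf diagram. So the diagonal blocks are invertible. $\square$

### 6.2 The length one maps

Fix a vertex $x$. For $o\in\{\sigma_x,\tau_x\}$, define the homogeneous homotopy equivalence
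$$G_o=D^X_o\circ\Pi\circ(D^{C^t}_o)^{-1}:\ C^t_{\{x\}}\to X_{\{x\}}.$$

**Lemma 7.** *There is a unit $\lambda_x\in\Bbbk$ such that $G_{\tau_x}\simeq\lambda_xG_{\sigma_x}$.*

*Proof.* Both cubes have framing $m_x$, so the two maps have the same $A_x$-degree. We may therefore set $T_x=1$. In Steps 1–4 we also work modulo $\mathfrak a_{\{x\}}$, that is, with $t_e=1$ for every edge at $x$. Call the resulting coefficient ring $R'$. Base change along $o$ now means forgetting $z_x$ or $w_x$. Write $CF^o$ for the corresponding Floer complexes.

*Step 1: moving $\mu_x$.* Form $\boldsymbol\gamma_i'$ from $\boldsymbol\gamma_i$ by moving $\mu_x$ off the short arc, with $\boldsymbol\gamma_k'=\boldsymbol\beta_{\{x\}}$. For either choice of $o$, the two sets are related by isotopies and handleslides avoiding the remaining basepoints.

The periodic domains of $(\boldsymbol\gamma_i,\boldsymbol\gamma_i')$ are generated by the components of $\Sigma\setminus\boldsymbol\gamma_i$ and the domains between corresponding curves. A periodic domain with multiplicity $n_v$ at the basepoints of each vertex $v$ has holonomy $\prod_vq_{v,i}^{n_v}$. This holds on each generator; for the domain between the two copies of $\mu_x$, it uses $q_{x,i}=1$.

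Rescaling generators and the variables $U_v$ therefore identifies $CF^o(\boldsymbol\gamma_i,\boldsymbol\gamma_i')$ with the unweighted complex. Let $\Theta_i^o$ be the cycle corresponding to the usual top-degree cycle. Multiplication by $\Theta_i^o$ on either side is a homotopy equivalence, since it is one modulo $\mathfrak m$. Right multiplication by $\Theta_k^o$ is $D_o^X$.

*Step 2: the parts of maximal degree.* Put $J_e=H_e$ if $e$ does not meet $x$. Put $J_e=R'$ if $e$ meets $x$, and $J_0=R'$. Then $\bigotimes_eJ_e$ is the reduction of $J_{\{x\}}$.

Define chain maps $j_e^o:J_e\to o^*H_e$ as follows. If $e$ does not meet $x$, take the identity. If $e$ meets $x$ and the pivot is in column $j$, send $1$ to $a_{\bar j}$, which is a cycle because $\varepsilon_e=0$. Put $j^o=\bigotimes_e j_e^o$. All pivots at $x$ now equal $1$, so for both choices of $o$,
$$D_o^{C^t}j^o\ \text{ is the inclusion of }J_{\{x\}}.\tag{6}$$

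Call a homogeneous chain map $J_i\to N$ *top* if $J_i/\mathfrak m$ maps isomorphically onto the homology of $N/\mathfrak m$ in its maximal $\delta$-degree. This property is preserved by homogeneous equivalences of $N$. The maps $\iota_0$ and $\iota_ej_e^o$ are top, by Lemma 5 and (5). When $e$ meets $x$, this uses that $a_{\bar j}$ corresponds to the upper generator $\mathbf 1$ of $K_e$.

*Step 3: two top maps $J_i\to N$ are homotopic up to a unit.* Replace $N$ by its minimal model. Both maps are then isomorphisms onto the submodule generated in maximal degree, so they differ by a homogeneous automorphism of $J_i$. For $J_i=R'$ this is a unit. For $J_i=H_e$ it is diagonal, because the four generators have distinct Alexander degrees. Commutation with $d$ forces its four entries to be equal.

*Step 4: comparing the products.* Put $\iota_0^o=\iota_0\cdot\Theta_0^o$. Define $\iota_e^o:J_e\to CF^o(\boldsymbol\gamma'_{e-1},\boldsymbol\gamma'_e)$ up to homotopy by
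$$\Theta_{e-1}^o\cdot\iota_e^o\simeq(\iota_ej_e^o)\cdot\Theta_e^o.$$
These maps are top. Associativity gives
$$D_o^X\,\Pi\, j^o\simeq\iota_0^o\cdot\iota_1^o\cdots\iota_k^o.\tag{7}$$

The curves $\boldsymbol\alpha$ and $\boldsymbol\gamma_i'$ all miss the short arc from $w_x$ to $z_x$. So the complexes and products on the right of (7) do not depend on $o$. By Step 3, the two right sides agree up to homotopy and a unit. Lift this unit to $\lambda_x\in\Bbbk$.

*Step 5: removing the specialization.* The homogeneous self-equivalence $g=G_{\sigma_x}^{-1}G_{\tau_x}$ of $C^t_{\{x\}}$ has degree zero. By (6) and (7), its restriction to $J_{\{x\}}$ modulo $\mathfrak a_{\{x\}}$ is homotopic to $\lambda_x$ times the inclusion. The homotopy vanishes, since it would raise the maximal $\delta$-degree. Lemma 3(b), applied to $g+\lambda_x$, gives $g\simeq\lambda_x$ over $\Bbbk$. $\square$

### 6.3 Conclusion

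Multiply each map $D_o$ of $C^t$ by $\prod_{o(x)=\tau}\lambda_x$. The result $C$ is again a regular curved cube. Every unit of $\Bbbk$ has constant term $1$, so $C$ still specializes to $C(\Gamma)$ at $t=1$.

By Lemmas 6 and 7, the maps $F_\emptyset=\Pi$ and $F_x=G_{\sigma_x}$ satisfy the hypotheses of Lemma 4. Hence $C\simeq X$. Setting $t=1$ identifies $C(\Gamma)$ with the torsion summand of $\mathcal X$.

In any other Spin$^c$ summand, the complex at $\emptyset$ is contractible by Lemma 6. The length one maps are equivalences, so every complex in that summand is contractible. The summand is then contractible, as at the end of the proof of Lemma 4.

Thus $C(\Gamma)\simeq\mathcal X$. The equivalences and homotopies are finite matrices, so they extend to total complexes. Part 4 of the surgery formula now gives
$$\operatorname{Tot}C(\Gamma)\simeq\mathbf{CF}^-(Y_\Gamma).\qquad\square$$

## 7. Proof of Corollary B

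Let $B=\operatorname{Tot}C(\Gamma)/(U_x^N:x\in V)$. Differentiate $D^2=\omega_0+\omega_k$ with respect to $t_e$ at $t=1$. This gives a null-homotopy of $U_u+U_v$ that is linear over all the variables $U_x$. Since $\Gamma$ is connected, all the $U_x$ are homotopic.

The $U_x^N$ form a regular sequence on the total complex, so $B$ is quasi-isomorphic to their iterated cone. After the first quotient, each remaining $U_x^N$ is null-homotopic. Hence
$$\dim H_*(B)=2^{|V|-1}\dim H_*(\mathbf{CF}^-(Y_\Gamma)/U^N).$$

The space $B$ is a product of finite-dimensional pieces indexed by Alexander degree. Call an operator *banded* if it acts piece by piece and changes this degree by a bounded amount.

Fix $x$ and $o\in\{\sigma_x,\tau_x\}$. Form a complex $B^o$ by base changing each $C_S$ with $x\notin S$ along $o$, deleting all steps that use the other choice at $x$, and totalizing modulo the same ideal. For fixed $S\setminus x$, its subquotients are cones of the equivalences $D_o$. Gaussian elimination and the last paragraph of the proof of Lemma 4 give an explicit banded contraction of $B^o$.

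For $A_x\gg0$, the complexes $B$ and $B^{\sigma_x}$ coincide. Indeed, $\sigma_x$ is bijective on ring elements of nonnegative $A_x$-degree, while $\tau_x(Z_x^N)$ is divisible by $U_x^N$. Likewise $B$ and $B^{\tau_x}$ coincide for $A_x\ll0$.

Let $h_x$ be given by the two contractions in these two ranges, and by zero elsewhere. Then $\kappa_x=1+[D,h_x]$ is a banded chain map, homotopic to the identity, that vanishes for $|A_x|\gg0$.

The product $\kappa=\prod_x\kappa_x$ vanishes outside a finite box, whose size is read off from these matrices. Its image is therefore an explicit finite-dimensional subcomplex $B_0$. Since $\kappa\simeq\mathrm{id}$, the restriction $\kappa|_{B_0}$ induces an idempotent on $H_*(B_0)$ whose image is isomorphic to $H_*(B)$. $\square$
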